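# Einstein Contact Metrics without Compactness or Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a K-contact Einstein metric with singularities of codimension greater than two is Sasakian. It follows that complete Ricci-flat almost Kähler manifolds of Euclidean volume growth are Kähler. We also give an integrability theorem and an inequality for compact contact metric manifolds whose Reeb field need not be Killing.

## 1. Introduction

Goldberg [Gol] conjectured that a compact almost Kähler Einstein manifold is Kähler, and Sekigawa [Sek] proved this when the scalar curvature is nonnegative. Boyer and Galicki [BG] established the odd dimensional counterpart: a compact K-contact Einstein manifold is Sasakian. Apostolov, Drăghici and Moroianu [ADM2] reproved their theorem by applying a pointwise form of Sekigawa's formula [ADM1] on the cone, and asked whether the K-contact hypothesis is needed in dimension at least five. Cappelletti-Montano [CM] recently showed that it can be replaced by CR integrability.

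In even dimensions, Drăghici [Dra] weakened Sekigawa's hypothesis to a $J$-invariant Ricci tensor with $\kappa g\le \mathrm{Ric}\le 2\kappa g$. Xie [Xie] treated complete gradient shrinking solitons. Ghosh [Gho] treated Ricci-flat 4-manifolds with maximal volume growth and curvature in $L^2$.

Here we weaken each of the three hypotheses of the Boyer–Galicki theorem. Let $(M^{2n+1},\eta,\xi,\Phi,g)$ be a connected contact metric manifold, normalized by $d\eta=2g(\Phi\,\cdot,\cdot)$. Put $\mathcal D=\ker\eta$, $J=\Phi|_{\mathcal D}$ and $\tau=\frac12\mathcal L_\xi g$. On $\mathcal D$ define
$$\mathrm{Ric}^T=\mathrm{Ric}+2g+\nabla_\xi\tau-2(n-1)\,\tau(\Phi\,\cdot,\cdot).$$
This is the usual transverse Ricci tensor when $M$ is K-contact, and Webster's Ricci tensor when $J$ is integrable.

We call $\mathrm{Ric}^T$ *admissible* if it is $J$-invariant and, at each point, its Hermitian eigenvalues satisfy $\rho_i\ge0$ and $\sqrt{\rho_i}\le\sqrt{\rho_j}+\sqrt{\rho_k}$ for distinct $i,j,k$. This holds if $\mathrm{Ric}^T$ is $J$-invariant and $\kappa g\le \mathrm{Ric}^T\le4\kappa g$ for some function $\kappa\geq 0$. In particular it holds for K-contact Einstein metrics, where $\mathrm{Ric}^T=(2n+2)g$.

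A Riemannian manifold, complete or not, is *$q$-parabolic* if it has compactly supported Lipschitz functions $0\le\zeta_j\le1$, eventually equal to $1$ on each compact set, with $\int|d\zeta_j|^q\to0$. Compact manifolds are $q$-parabolic for all $q$. Our main result is:

**Theorem A:** *Let $M$ be a contact metric manifold with admissible $\mathrm{Ric}^T$.*

(i) *If $M$ is K-contact and $q$-parabolic for some $2<q<16/3$, then $M$ is Sasakian.*

(ii) *If $M$ is compact, then $J$ is integrable, whether or not $\xi$ is Killing.*

Part (i) covers K-contact Einstein metrics on compact spaces with a singular set of codimension greater than two. Nothing is assumed about the curvature or about $\nabla\Phi$ near that set. In section 7 we show that (i) fails for $q=2$, and that there are non-Sasakian K-contact Einstein metrics in every odd dimension at least seven.

For Einstein metrics that are not assumed K-contact we prove:

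**Theorem B:** *Let $M^{2n+1}$, $n\ge2$, be a compact contact metric manifold with $\mathrm{Ric}=\lambda g$.*

(i) *The horizontal part $(\nabla\Phi)^h$ of $\nabla\Phi$ satisfies*
$$\int_M|(\nabla\Phi)^h|^2\le4(n-1)(2n-\lambda)\,\mathrm{Vol}(M),$$
*with equality if and only if $M$ is Sasakian.*

(ii) *If some vector field transverse to $\mathcal D$ preserves $(\mathcal D,J)$, then $M$ is Sasakian.*

The theorem of [BG] is the case $\lambda=2n$ of (i), and also the case of (ii) in which the vector field is $\xi$. Applying Theorem A to the singular links of tangent cones, we obtain:

**Theorem C:** *A complete Ricci-flat almost Kähler manifold is Kähler if it has Euclidean volume growth. In real dimension four it is always Kähler.*

We do not settle the question of [ADM2] in general. Nor do we know whether the volume hypothesis in Theorem C can be dropped in every dimension.

## 2. Some Pseudo-Hermitian Geometry

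Let $e_\alpha$ be a local unitary frame of the $i$-eigenbundle of $J$, let $\theta^\alpha$ be the dual coframe, and put $e_0=\xi$. Repeated Greek indices are summed. Norms and Hermitian products of indexed quantities are sums over the displayed components.

The standard identities of contact metric geometry [Bl] give the Levi-Civita forms $\omega_{ab}=g(e_a,\nabla e_b)$ as
$$\omega_{\alpha0}=A_{\alpha\beta}\theta^\beta-i\theta^{\bar\alpha},\qquad\omega_{\alpha\beta}=N_{\gamma\alpha\beta}\theta^\gamma .$$
Here $A_{\alpha\beta}=\tau(e_\alpha,e_\beta)$, and the closedness of $d\eta$ gives
$$N_{\gamma\alpha\beta}=-N_{\gamma\beta\alpha}=N_{\alpha\gamma\beta}-N_{\beta\gamma\alpha}.\tag{2.1}$$
The structure is K-contact exactly when $A=0$, and $J$ is integrable exactly when $N=0$. It is Sasakian when both vanish. Put
$$P_{\alpha\bar\beta}=N_{\alpha\mu\nu}\bar N_{\beta\mu\nu},\quad Q_{\alpha\bar\beta}=N_{\mu\alpha\nu}\bar N_{\mu\beta\nu},\quad T=2Q-P,\quad H_{\alpha\bar\beta}=A_{\alpha\mu}\bar A_{\beta\mu}.$$
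Each of $P,Q,T$ has trace $f=|N|^2=\frac18|(\nabla\Phi)^h|^2$, and $H$ has trace $u=|A|^2$. From 2.1,
$$N_{\mu\alpha\nu}\bar N_{\nu\beta\mu}=\tfrac12T_{\alpha\bar\beta}.\tag{2.2}$$

Let $D$ be the connection that preserves $g,\Phi,\xi$ and has connection forms $\omega_{\alpha\bar\beta}+i\delta_{\alpha\beta}\eta$. Denote its curvature forms by $F_{\alpha\bar\beta}$. The structure equations are
$$d\eta=2i\,\theta^\alpha\wedge\theta^{\bar\alpha},\qquad D\theta^{\bar\alpha}=A_{\alpha\beta}\,\eta\wedge\theta^\beta-\tfrac12N_{\alpha\beta\gamma}\theta^\beta\wedge\theta^\gamma .$$
Differentiating the second and separating types gives
$$D_\delta N_{\alpha\beta\gamma}+D_\beta N_{\alpha\gamma\delta}+D_\gamma N_{\alpha\delta\beta}=0,\tag{2.3}$$
$$D_0N_{\alpha\beta\gamma}=D_\gamma A_{\alpha\beta}-D_\beta A_{\alpha\gamma},\tag{2.4}$$
$$F_{\alpha\bar\mu\gamma\bar\nu}-F_{\alpha\bar\nu\gamma\bar\mu}=N_{\alpha\gamma\epsilon}\bar N_{\epsilon\mu\nu},\qquad F_{\alpha\bar\mu\gamma\bar\nu}-F_{\gamma\bar\mu\alpha\bar\nu}=N_{\epsilon\alpha\gamma}\bar N_{\mu\nu\epsilon}.\tag{2.5}$$
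The two formulas in 2.5 are conjugate to each other. We also have the commutation rule
$$[D_\gamma,D_{\bar\delta}]V_\alpha=F_{\alpha\bar\mu\gamma\bar\delta}V_\mu-2i\delta_{\gamma\delta}D_0V_\alpha.\tag{2.6}$$
The expression $\operatorname{div}V=D_{\bar\alpha}V_\alpha$ is the Riemannian divergence of $V_\alpha\theta^\alpha$.

We shall use the following derivatives of $N$:
$$W_{\alpha\beta\gamma\delta}=D_\gamma N_{\delta\alpha\beta}-D_\delta N_{\gamma\alpha\beta},\qquad\sigma_{\alpha\beta}=-D_{\bar\gamma}N_{\gamma\alpha\beta},$$
$$B_{\alpha\beta}=D_{\bar\gamma}N_{\alpha\gamma\beta},\qquad Y_{\alpha\beta}=B_{\alpha\beta}+B_{\beta\alpha}.$$
By 2.1 we have $2B=Y-\sigma$. By 2.1 and 2.3 the tensor $W$ satisfies the first Bianchi identity, so $W_{\alpha\beta\gamma\delta}=W_{\gamma\delta\alpha\beta}$.

**Lemma 2.7:** *We have $\mathrm{Ric}(\xi,\xi)=2n-2u$ and $\mathrm{Ric}^T_{\beta\gamma}=Y_{\beta\gamma}$. The Hermitian part $\rho$ of $\mathrm{Ric}^T$ satisfies $F_{\alpha\bar\alpha\beta\bar\gamma}=-\rho_{\beta\bar\gamma}-T_{\beta\bar\gamma}$.*

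**Proof:** Cartan's equation for the forms $\omega_{ab}$ yields
$$\begin{aligned}
R_{\alpha00\beta}&=(\nabla_\xi\tau)_{\alpha\beta},\qquad R_{\alpha00\bar\beta}=H_{\alpha\bar\beta}-\delta_{\alpha\beta},\\
R_{\alpha\beta\bar\delta\gamma}&=D_{\bar\delta}N_{\gamma\alpha\beta}-iA_{\alpha\gamma}\delta_{\beta\delta}+iA_{\beta\gamma}\delta_{\alpha\delta},\\
R_{\alpha\beta\bar\gamma\bar\delta}&=-N_{\epsilon\alpha\beta}\bar N_{\epsilon\gamma\delta}+\delta_{\alpha\gamma}\delta_{\beta\delta}-\delta_{\alpha\delta}\delta_{\beta\gamma},\\
R_{\alpha\bar\alpha\beta\bar\gamma}&=F_{\alpha\bar\alpha\beta\bar\gamma}-P_{\beta\bar\gamma}-H_{\beta\bar\gamma}+(2n+1)\delta_{\beta\gamma}.
\end{aligned}$$
Substitute these into
$$\mathrm{Ric}_{00}=2R_{\alpha0\bar\alpha0},\qquad \mathrm{Ric}_{\beta\gamma}=R_{\alpha\beta\bar\alpha\gamma}+R_{\alpha\gamma\bar\alpha\beta}+R_{0\beta0\gamma},$$
$$\mathrm{Ric}_{\beta\bar\gamma}=2R_{\alpha\beta\bar\alpha\bar\gamma}-R_{\alpha\bar\alpha\beta\bar\gamma}+R_{0\beta0\bar\gamma},$$
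where the last formula uses the first Bianchi identity. ∎

**Remark 2.8:** An almost Kähler manifold $(X,\omega)$ is locally the leaf space of a K-contact manifold: write $\omega=d\alpha$ and take $\eta=dt+2\alpha$. Then $\mathrm{Ric}^T$ is the Ricci tensor of $X$. So the pointwise formulas below hold on $X$, with $A=0$ and $D_0N=0$.

## 3. The Divergence Formulas

Define
$$Z_\gamma=W_{\alpha\beta\gamma\delta}\bar N_{\delta\alpha\beta},\qquad U_\gamma=N_{\gamma\alpha\beta}\bar\sigma_{\alpha\beta},\qquad E_\gamma=N_{\alpha\gamma\beta}\bar Y_{\alpha\beta},$$
$$\mathcal E=|W|^2+|\sigma|^2+4|Q|^2+|P|^2+2\langle\rho,T\rangle .$$
Equations 2.1 and 2.3 give
$$2N_{\alpha\gamma\beta}\bar B_{\alpha\beta}=E_\gamma-\tfrac12U_\gamma,\qquad 2(D_\gamma N_{\alpha\delta\beta})\bar N_{\alpha\gamma\beta}-(D_\gamma N_{\delta\alpha\beta})\bar N_{\gamma\alpha\beta}=Z_\delta .\tag{3.1}$$
Consequently
$$D_\beta T_{\alpha\bar\beta}=Z_\alpha+\tfrac12U_\alpha+E_\alpha.\tag{3.2}$$
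Our first formula extends Sekigawa's to arbitrary contact metric structures.

**Proposition 3.3:** *On any contact metric manifold,*
$$\operatorname{Re}\operatorname{div}(2Z-U-2E)=\mathcal E-|Y|^2+4\operatorname{Re}\langle iD_0N,N\rangle .$$

**Proof:** Put
$$C_1=D_\gamma N_{\delta\alpha\beta}\,\overline{D_\delta N_{\gamma\alpha\beta}},\qquad C_2=D_\gamma N_{\alpha\delta\beta}\,\overline{D_\delta N_{\alpha\gamma\beta}},$$
$$K_1=([D_\gamma,D_{\bar\delta}]N_{\delta\alpha\beta})\bar N_{\gamma\alpha\beta},\qquad K_2=([D_\gamma,D_{\bar\delta}]N_{\alpha\delta\beta})\bar N_{\alpha\gamma\beta}.$$
By 2.3 we have $\sum|D_\delta N_{\alpha\beta\gamma}|^2=2C_2$, and so $|W|^2=4C_2-2C_1$. The product rule gives
$$\begin{aligned}
D_{\bar\delta}\big((D_\gamma N_{\delta\alpha\beta})\bar N_{\gamma\alpha\beta}\big)+D_\gamma(\sigma_{\alpha\beta}\bar N_{\gamma\alpha\beta})&=C_1-|\sigma|^2-K_1,\\
D_{\bar\delta}\big((D_\gamma N_{\alpha\delta\beta})\bar N_{\alpha\gamma\beta}\big)-D_\gamma(B_{\alpha\beta}\bar N_{\alpha\gamma\beta})&=C_2-|B|^2-K_2.
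\end{aligned}$$
Take four times the second line minus twice the first. By 3.1 and $4|B|^2=|Y|^2+|\sigma|^2$,
$$\operatorname{Re}\operatorname{div}(2Z-U-2E)=|W|^2+|\sigma|^2-|Y|^2+\operatorname{Re}(2K_1-4K_2).$$
By 2.6,
$$\begin{aligned}2K_1-4K_2={}&4i\langle D_0N,N\rangle-2F_{\delta\bar\mu\gamma\bar\delta}T_{\mu\bar\gamma}\\&+4F_{\alpha\bar\mu\gamma\bar\delta}\big(N_{\delta\mu\beta}\bar N_{\gamma\alpha\beta}-N_{\mu\delta\beta}\bar N_{\alpha\gamma\beta}-N_{\beta\delta\mu}\bar N_{\beta\gamma\alpha}\big).\end{aligned}$$
From 2.2, 2.5 and Lemma 2.7 we get $F_{\delta\bar\mu\gamma\bar\delta}=-\rho_{\gamma\bar\mu}-\frac12T_{\gamma\bar\mu}$. The second term is therefore $2\langle\rho,T\rangle+|T|^2$.

In the last term substitute $N_{\delta\mu\beta}=N_{\mu\delta\beta}-N_{\beta\delta\mu}$ and $\bar N_{\gamma\alpha\beta}=\bar N_{\alpha\gamma\beta}-\bar N_{\beta\gamma\alpha}$. Two mutually conjugate terms remain, with sum
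$$-8\operatorname{Re}\big(F_{\alpha\bar\mu\gamma\bar\delta}N_{\mu\delta\beta}\bar N_{\beta\gamma\alpha}\big).$$
Only the part of $F$ skew in $\alpha,\gamma$ contributes, so by 2.5 this equals $4\langle P,Q\rangle$. Finally, $|T|^2+4\langle P,Q\rangle=4|Q|^2+|P|^2$. ∎

In the K-contact case there is a one-parameter family of such formulas. The member $t=1$ is the formula of [ADM1, Proposition 2.1]. The freedom to take $t<0$ is what allows singular sets of any codimension above two.

**Proposition 3.4:** *Suppose $A=0$ and $Y=0$. Write $\partial f=(D_\alpha f)\theta^\alpha$. Then for every real $t$,*
$$\mathcal E=\operatorname{Re}\operatorname{div}V^t,\qquad V^t=2t\,\partial f+2(1-t)Z-(1+3t)U.$$

**Proof:** We work on a local leaf space. The $(2,1)$ part of the derivative of the structure equation gives $F_{\alpha\bar\alpha\beta\gamma}=\sigma_{\beta\gamma}$. The form $F_{\alpha\bar\alpha}$ is imaginary and closed, and the $(2,1)$ part of $dF_{\alpha\bar\alpha}=0$ reads
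$$D_{\bar\gamma}\sigma_{\alpha\beta}=D_\alpha(\rho+T)_{\beta\bar\gamma}-D_\beta(\rho+T)_{\alpha\bar\gamma}-N_{\mu\alpha\beta}\bar\sigma_{\mu\gamma}.\tag{3.5}$$
Contract $\beta$ with $\gamma$. Since the Ricci tensor is $J$-invariant, the contracted Bianchi identity says $D_\beta\rho_{\alpha\bar\beta}=D_\alpha\rho_{\beta\bar\beta}$, so the terms in $\rho$ cancel. Using 3.2 we get
$$D_{\bar\beta}\sigma_{\alpha\beta}=D_\alpha f-Z_\alpha-U_\alpha.$$

For a test function $\psi$, the equation $d^2\psi=0$ gives $[D_{\bar\alpha},D_{\bar\beta}]\psi=\bar N_{\mu\alpha\beta}D_\mu\psi$. Hence
$$\int\psi\,D_{\bar\alpha}D_{\bar\beta}\sigma_{\alpha\beta}=\int\sigma_{\alpha\beta}D_{\bar\beta}D_{\bar\alpha}\psi=-\tfrac12\int\bar U_\mu D_\mu\psi=\tfrac12\int\psi\,\overline{\operatorname{div}U}.$$
Thus $\operatorname{Re}\operatorname{div}(\partial f-Z-\frac32U)=0$. Add $2t$ times this identity to Proposition 3.3. ∎

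## 4. The Proof of Theorem A

We need two algebraic lemmas.

**Lemma 4.1:** *If $\rho$ is admissible, then $\mathcal E\ge|W|^2+|\sigma|^2+5f^2/n$.*

**Proof:** Since $P$ and $Q$ have trace $f$, it suffices to prove $\langle\rho,T\rangle\ge0$. In a frame that diagonalizes $\rho$,
$$\langle\rho,T\rangle=\sum(\rho_\beta+\rho_\gamma-\rho_\alpha)|N_{\alpha\beta\gamma}|^2.$$
Terms with a repeated index are nonnegative. For three distinct indices, say $1,2,3$, put $x=N_{123}$ and $y=N_{231}$, so that $N_{312}=-x-y$. These indices contribute
$$4\big(\rho_2|x|^2+\rho_1|y|^2+(\rho_1+\rho_2-\rho_3)\operatorname{Re}x\bar y\big).$$
This is nonnegative, because the triangle inequalities say that $|\rho_1+\rho_2-\rho_3|\le2\sqrt{\rho_1\rho_2}$. ∎

**Lemma 4.2:** *With $c_t^2=\max\{2(1-t)^2,(1+3t)^2\}$,*
$$|2(1-t)Z-(1+3t)U|^2\le c_t^2\,f\,(|W|^2+|\sigma|^2).$$

**Proof:** It suffices to bound the first component in an arbitrary unitary frame. Clearly $|U_1|^2\le P_{1\bar1}|\sigma|^2$.

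Next, $Z_1=\langle W,S\rangle$ with $S_{\alpha\beta\gamma\delta}=\delta_{1\gamma}N_{\delta\alpha\beta}$. By the symmetries of $W$ we may replace $S$ by its orthogonal projection
$$S'=\tfrac14\big(\delta_{1\gamma}N_{\delta\alpha\beta}-\delta_{1\delta}N_{\gamma\alpha\beta}+\delta_{1\alpha}N_{\beta\gamma\delta}-\delta_{1\beta}N_{\alpha\gamma\delta}\big).$$
By 2.2, $|S'|^2=\langle S',S\rangle=\frac14(f-2P_{1\bar1}+2Q_{1\bar1})$. The skew-symmetry of $N$ gives $2Q_{1\bar1}\le f$. Hence $|Z_1|^2\le\frac12(f-P_{1\bar1})|W|^2$, and the Cauchy–Schwarz inequality finishes the proof. ∎

**Proposition 4.3:** *Let $M$ be K-contact with admissible $\mathrm{Ric}^T$, or almost Kähler with admissible Ricci tensor. Let $-1<p<2/3$, $\delta>0$ and $h=f+\delta$. Then every compactly supported Lipschitz function $\varphi$ satisfies*
$$\int\varphi^2h^p\Big(|W|^2+|\sigma|^2+f^2+p^2\frac{|df|^2}{h}\Big)\le C(n,p)\int h^{p+1}|d\varphi|^2.$$
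*Moreover, for $2<q<16/3$ and compactly supported Lipschitz $\zeta\geq 0$,*
$$\int\zeta^qf^{q/2}\le C(n,q)\int|d\zeta|^q.\tag{4.4}$$

**Proof:** Take $t=-1$, $0$ or $1/3$ according as $p$ is negative, zero or positive. Put $G^2=|W|^2+|\sigma|^2$ and $y=|\partial f|/\sqrt h$. Since $f$ is basic, $|df|^2=2|\partial f|^2$. Proposition 3.4 gives
$$\int\varphi^2h^p\big(\mathcal E+p\,h^{-1}\operatorname{Re}\langle V^t,\partial f\rangle\big)=-2\int\varphi\, h^p\operatorname{Re}\langle V^t,\partial\varphi\rangle .$$
By Lemmas 4.1 and 4.2, the bracket on the left is at least
$$G^2-|p|c_t\,Gy+2tp\,y^2+5f^2/n .$$
For $p\ne0$ the quadratic form in $(G,y)$ is positive definite when $|p|c_t^2<8|t|$. As $c_{-1}^2=8$ and $c_{1/3}^2=4$, this is exactly the stated range of $p$. For $p=0$ the form is $G^2$.

On the right we have $|V^t|\le C\sqrt h\,(G+|t|y)$. Young's inequality now proves the first assertion.

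For the second, put $q=2p+4$ and $\varphi=\zeta^{q/2}$, and let $\delta\to0$. This gives
$$\int\zeta^qf^{q/2}\le C\int\zeta^{q-2}f^{q/2-1}|d\zeta|^2,$$
and Hölder's inequality yields 4.4. ∎

**Proof of Theorem A:** (i) Taking $\zeta=\zeta_j$ in 4.4 shows that $f=0$. So $A$ and $N$ both vanish.

(ii) Integration by parts in 2.4 gives $\int\langle D_0N,N\rangle=2\int\langle A,B\rangle=\int\langle A,Y\rangle$. By Proposition 3.3, every compact contact metric manifold therefore satisfies
$$\int_M\mathcal E=\int_M\big(|Y|^2-4\operatorname{Re}\langle iA,Y\rangle\big).\tag{4.5}$$
If $\mathrm{Ric}^T$ is admissible, then $Y=0$ by Lemma 2.7, and $f=0$ by Lemma 4.1. ∎

**Corollary 4.6:** *Let $M$ be a K-contact Einstein manifold with compact metric completion $\overline M$. Suppose that the set of points of $M$ within distance $\epsilon$ of $\overline M\setminus M$ has volume $O(\epsilon^s)$ for some $s>2$. Then $M$ is Sasakian-Einstein.*

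**Proof:** Cutoff functions of the distance to $\overline M\setminus M$ satisfy $\int|d\zeta|^q=O(\epsilon^{s-q})$. So $M$ is $q$-parabolic for $2<q<s$. ∎

## 5. Einstein Metrics and Their Cones

**Proof of Theorem B:** By Lemma 2.7, $2u=2n-\lambda$ is constant.

(i) Following [ADM2], we pass to the almost Kähler cone $\tilde g=dr^2+r^2g$ and mark its tensors with a tilde. Complete the unitary frame by $e_o=(\partial_r-i\xi/r)/\sqrt2$. At $r=1$,
$$\tilde N_{\gamma\alpha\beta}=N_{\gamma\alpha\beta},\qquad\tilde N_{\gamma\alpha o}=-iA_{\gamma\alpha}/\sqrt2,$$
and all components with first index $o$ vanish. Thus on $\mathcal D$ we have $\tilde P=P+H$, $2\tilde Q=2Q+H$ and $\tilde T=T$. In the remaining direction, $\tilde P_{o\bar o}=0$ and $2\tilde Q_{o\bar o}=\tilde T_{o\bar o}=u$.

The Ricci tensor of the cone is $-2u\,g$. So at $r=1$ we have $\tilde\rho=-2u$ on $\mathcal D$ and $\tilde\rho_{o\bar o}=-u$, with no mixed components. The only nonzero component of $\tilde Y$ is $\tilde Y_{oo}=u$. It follows that $\tilde U_o=\tilde E_o=0$ and
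$$\begin{aligned}\tilde{\mathcal E}-|\tilde Y|^2&\ge|2Q+H|^2+|P+H|^2-4uf-2u^2\\&\ge\frac{(2f+u)^2+(f+u)^2}{n}-4uf-2u^2.\end{aligned}\tag{5.1}$$

Let $\psi(r)\geq 0$ be a nonzero test function on $(0,\infty)$. By 3.2 and Proposition 3.3, the integral of $\psi(\tilde{\mathcal E}-|\tilde Y|^2)$ over the cone is twice the integral of $\tilde T$ against the Hermitian part of the Hessian of $\psi$. It therefore equals
$$\int_M\int_0^\infty\Big(2f\frac{\psi'}r+u\Big(\psi''+\frac{\psi'}r\Big)\Big)r^{2n-1}\,dr .$$
The function $\tilde{\mathcal E}-|\tilde Y|^2$ is homogeneous of degree $-4$. Integrating by parts in $r$ and cancelling $\int\psi\, r^{2n-3}dr$, we obtain
$$\int_M(\tilde{\mathcal E}-|\tilde Y|^2)=-4(n-1)\int_Mv,\qquad v=f-(n-1)u .$$
Substituting $f=(n-1)u+v$ into 5.1 gives
$$\Big(4(n-1)+\big(6-\tfrac4n\big)u\Big)\int_Mv\le-\frac1n\int_M\big((n-1)^2u^2+5v^2\big).$$
Hence $\int_M v\le0$, with equality exactly when $u=f=0$. This is assertion (i).

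(ii) Let $X$ be the vector field. Since it preserves $\mathcal D$ and $J$, the restriction of $\mathcal L_Xg$ to $\mathcal D$ is a multiple of $g$. The tensor $\tau$ is horizontal and trace-free, so $\langle\mathcal L_Xg,\tau\rangle=0$.

Now use the identity $\operatorname{div}\tau=\mathrm{Ric}(\xi,\cdot)-2n\eta$ from [Bl]. Integration gives $(\lambda-2n)\int_M\eta(X)=0$. Since $\eta(X)$ never vanishes, $\lambda=2n$, and (i) applies. ∎

The theorem of [CM] says that a compact Einstein contact metric manifold with $n\geq 2$ and integrable $J$ is Sasakian. Together with 4.5 it gives:

**Corollary 5.2:** *In the setting of Theorem B, suppose that $\lambda\ge-2$ and that $\nabla_\xi\tau=c\,\tau(\Phi\,\cdot,\cdot)$ for a function $c$ with $2n-2\le c\le2n+2$. Then $M$ is Sasakian.*

**Proof:** Here $\rho=\lambda+2\geq 0$ and $Y=i\kappa A$, where $\kappa=c-2n+2\in[0,4]$. The right side of 4.5 is $\int\kappa(\kappa-4)u\le0$. So $N=0$ by Lemma 4.1, and [CM] applies. ∎

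## 6. Ricci-Flat Almost Kähler Manifolds

Let $X$ be a complete Ricci-flat almost Kähler manifold of real dimension $m=2n\ge4$, and let $B_R$ denote the ball of radius $R$ about a base point. If $\mathrm{Vol}(B_R)=O(R^s)$ for some $s<16/3$, then 4.4 gives $f=0$. By Bishop's volume bound, this proves Theorem C for $m=4$.

From now on assume $\mathrm{Vol}(B_R)\ge cR^m$ with $c>0$. We use three known facts.

(a) The scale-invariant Sobolev inequality $\|w\|_{2m/(m-2)}\le C\|dw\|_2$ holds for compactly supported functions on $X$ [Sal].

(b) If $R_j\to\infty$, a subsequence of $X_j=(X,R_j^{-2}g)$ converges in the pointed measured Gromov–Hausdorff sense to a metric cone over a compact link. Outside a closed dilation-invariant set $\mathcal S$, which we take to contain the vertex, the cone is a smooth Ricci-flat manifold $\mathcal R$. The convergence is smooth on compact subsets of $\mathcal R$ [CC1, CC2].

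(c) In each ball, the $\epsilon$-neighborhood of $\mathcal S$ has volume $O(\epsilon^s)$ for every $s<4$ [CN].

By (c) there are Lipschitz cutoffs $\chi_k$ that vanish near $\mathcal S$, increase to $1$ on $\mathcal R$, and satisfy $\int_{B_R}|d\chi_k|^3\to0$ for each $R$. For the same reason the regular part $L$ of the link is 3-parabolic. Write $\Psi=r\partial_r$.

**Lemma 6.1:** *Let $\omega$ be an almost Kähler form for the metric of $\mathcal R$, with $\nabla\omega$ square integrable on bounded sets. Then $\omega$ is Kähler.*

**Proof:** The first step parallels an argument for shrinking solitons in [Xie]. Since $\nabla\Psi$ is the identity,
$$\beta=d(\iota_\Psi\omega)-2\omega=\nabla_\Psi\omega$$
is closed and $J$-anti-invariant. Hence $\beta^2\wedge\omega^{n-2}$ is a positive constant times $|\beta|^2\omega^n$. Also $\beta\wedge\gamma\wedge\omega^{n-2}=0$ for every $J$-invariant 2-form $\gamma$, in particular for $\omega$ and $dr\wedge\iota_\Psi\omega$. For a test function $\psi(r)\ge0$, Stokes' theorem then gives
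$$\int\chi_k\psi\,\beta^2\wedge\omega^{n-2}=-\int\psi\,d\chi_k\wedge\iota_\Psi\omega\wedge\beta\wedge\omega^{n-2}\longrightarrow0 .$$
So $\beta=0$, and $\omega=\frac12d(r^2\eta)$ for a contact metric structure $\eta$ on $L$.

The manifold $L^{2n-1}$ is Einstein with constant $2n-2$, so it is K-contact by Lemma 2.7. It is Sasakian by Theorem A(i) with $q=3$. Thus $\omega$ is Kähler. ∎

**Lemma 6.2:** *Let $w\ge0$ be smooth and subharmonic on $\mathcal R$, with $w$ and $dw$ in $L^{3/2}$ on bounded sets. Then $R^{-m}\int_{B_R}w$ is nondecreasing.*

**Proof:** Test $\Delta w\ge0$ against $\chi_k(R^2-r^2)_+$ and let $k\to\infty$. This gives $\int_{B_R}\Psi w\ge0$. Integrating $\operatorname{div}(\chi_kw\Psi)$ and letting $k\to\infty$ identifies this integral with $R\int_{\partial B_R}w-m\int_{B_R}w$ for almost every $R$. ∎

**Lemma 6.3:** *On each $X_j$, with a constant independent of $j$,*
$$\|f\|_{L^{3/2}(B_R)}+\|df\|_{L^{3/2}(B_R)}\le C(R)\int_{B_{4R}}f .$$

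**Proof:** Put $w=f^{3/4}$ and $I=\int_{B_{4R}}f$. Proposition 4.3 with $p=1/2$ gives $\int\varphi^2|dw|^2\le C\int w^2|d\varphi|^2$. Take $\varphi=\zeta^k$, where $k=1+m/4$ and $\zeta$ is a distance cutoff between $B_{2R}$ and $B_{4R}$. By (a) and Hölder's inequality,
$$\|\zeta^kw\|_{\frac{2m}{m-2}}^2\le C\int\zeta^{2k-2}w^2\le C\,\|\zeta^kw\|_{\frac{2m}{m-2}}^{2-2/k}\,\|w\|_{L^{4/3}(B_{4R})}^{2/k}.$$
So $\|w\|_{L^2(B_{2R})}\le CI^{3/4}$, and then $\|dw\|_{L^2(B_R)}\le CI^{3/4}$. Since $|df|=\frac43w^{1/3}|dw|$, Hölder's inequality gives the claim. ∎

**Proof of Theorem C:** Suppose $f\not\equiv0$. By 4.4 with $q=4$ we have $\int_{B_R}f\le CR^{m-2}$. So the function $R^{1-m}\int_{B_R}f$ is eventually positive and tends to zero. Let $R_j$ maximize it on $[j,\infty)$, and form the rescalings $X_j$, with tensors $N_j,f_j,\sigma_j$. The numbers $\epsilon_j^2=\int_{B_1}f_j$ are positive and bounded, and
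$$\int_{B_R}f_j\le\epsilon_j^2R^{m-1}\qquad(R\ge1).\tag{6.4}$$

The almost Kähler forms of $X_j$ are harmonic and have constant length. So a subsequence converges smoothly on compact subsets of $\mathcal R$ to an almost Kähler form. By 6.4, Fatou's lemma and Lemma 6.1, the limit is Kähler. Thus $N_j\to0$ on compact subsets of $\mathcal R$.

The tensors $N_j/\epsilon_j$ solve the linear first order system consisting of 2.3 and $Y=0$. This system has injective symbol. Indeed, take a real covector whose $(1,0)$ part is a multiple of $\theta^1$. The symbol equations are $N_{\alpha\beta\gamma}=0$ for $\beta,\gamma\ne1$, and $N_{\alpha1\beta}=-N_{\beta1\alpha}$. Together with 2.1 they force $N=0$.

By elliptic estimates and 6.4, a subsequence of $N_j/\epsilon_j$ converges smoothly on compact subsets of $\mathcal R$ to a tensor $\hat N$. Denote the quantities built from it by $\hat f,\hat\sigma,\hat W$. Lemma 6.3 shows that $\hat f$ and $d\hat f$ lie in $L^{3/2}$ on bounded sets. It also shows that $f_j/\epsilon_j^2$ is uniformly integrable on $B_1$, so no mass is lost on $\mathcal S$. Using 6.4 and Proposition 4.3 with $p=0$, we get for $R\ge1$
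$$\int_{B_1}\hat f=1,\qquad\int_{B_R}\hat f\le R^{m-1},\qquad\int_{B_R}|\hat\sigma|^2\le CR^{m-3}.\tag{6.5}$$

Since $\rho=0$, the right side of 3.5 is $O(|N_j||DN_j|)$. Dividing by $\epsilon_j$ and passing to the limit shows that $\hat\sigma$ is holomorphic. The Bochner formula on the Ricci-flat Kähler manifold $\mathcal R$ then makes $\log(|\hat\sigma|^2+\delta)$ subharmonic for $\delta>0$. Hence $w=(|\hat\sigma|^2+\delta)^{1/6}$ is subharmonic too.

This function is in $L^6$ on bounded sets. For a compactly supported cutoff $\varphi$, the inequality
$$\int(\varphi\chi_k)^2|dw|^2\le4\int w^2|d(\varphi\chi_k)|^2$$
therefore shows that $dw$ is in $L^2$ on bounded sets. Apply Lemma 6.2 and let $\delta\to0$. We find that $R^{-m}\int_{B_R}|\hat\sigma|^{1/3}$ is nondecreasing. It tends to zero by 6.5, so $\hat\sigma=0$.

Finally, take $t=1$ in Proposition 3.4, divide by $\epsilon_j^2$ and pass to the limit. This gives $\Delta\hat f=|\hat W|^2\ge0$. By Lemma 6.2, $\int_{B_R}\hat f\ge R^m$ for $R\ge1$, which contradicts 6.5. ∎

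## 7. Some Remarks on Sharpness

Both examples below reverse the complex structure of a Kähler metric on a subbundle. This device appears in [ADM1], and the second example is of the same kind as the local Ricci-flat example of [NP].

**Proposition 7.1:** *For every $n\ge3$ there is a K-contact Einstein manifold of dimension $2n+1$ that is not Sasakian.*

**Proof:** On $\mathbb C^3$ put $y_j=\operatorname{Im}z_j$, assume $y_1>0$, and set $s=y_3-y_2^2/y_1$. Let $\Lambda=2n+2$. Choose local solutions $\phi(s)$ and $b(y_1)>0$ of
$$-\phi'\phi''=e^{-\Lambda\phi},\quad\phi'<0,\qquad\qquad\big(\log(b/y_1)\big)''=-4\Lambda b .$$
Put $\omega_1=ib\,dz_1\wedge d\bar z_1$ and $\omega_2=i\partial\bar\partial\,\phi(s)$. The Hessian of $\phi(s)$ in the variables $y_j$ is
$$\phi''ds^2-\frac{2\phi'}{y_1}\Big(dy_2-\frac{y_2}{y_1}dy_1\Big)^2.$$
So $\omega_1$ and $\omega_2$ are closed semipositive forms of ranks one and two, with complementary kernels. Their sum is a Kähler form whose determinant is a constant multiple of $-b\phi'\phi''/y_1$. The two differential equations then make it Einstein with constant $\Lambda$.

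The form $\omega_2-\omega_1$ is almost Kähler for the same metric. If it were parallel, the metric would be a local product with $\omega_1$ as an Einstein factor. That would give $(\log b)''=-4\Lambda b$, which is impossible because $(\log y_1)''\ne0$.

Take the product with a suitably scaled $\mathbb{CP}^{n-3}$ and apply Remark 2.8 on a small ball. The resulting K-contact metric has $\mathrm{Ric}^T=(2n+2)g$, so it is Einstein, and it has $N\not\equiv0$. ∎

**Proposition 7.2:** *There is a 2-parabolic K-contact 5-manifold with $\mathrm{Ric}^T=0$ that is not Sasakian. Thus the lower bound on $q$ in Theorem A(i) is optimal.*

**Proof:** Let $\mathbb H$ be the upper half plane, with coordinate $z$ and $y=\operatorname{Im}z$. Let $\Gamma=\Gamma(3)\subset SL(2,\mathbb Z)$, so that $\Sigma=\Gamma\backslash\mathbb H$ is a finitely punctured sphere. Holomorphic line bundles on $\Sigma$ are trivial. Hence there is a nowhere vanishing holomorphic function $k$ on $\mathbb H$ that transforms with weight three under $\Gamma$.

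On $\mathbb H\times\mathbb R^2$ consider the semi-flat metric [GSVY]
$$g_0=y|k|^2|dz|^2+y^{-1}|dx_1+z\,dx_2|^2 .$$
It is invariant under translations of $\mathbb R^2$ and under the usual action of $\Gamma$, which is linear and area preserving on $\mathbb R^2$. In the coordinates $(z,\,x_1+zx_2)$ it is Kähler with determinant $|k|^2$, so it is Ricci-flat. Its Kähler form is $\omega_\Sigma+dx_1\wedge dx_2$, where $\omega_\Sigma$ is the area form of the first summand.

The form $dx_1\wedge dx_2-\omega_\Sigma$ is almost Kähler for $g_0$. It is not parallel, since $y|k|^2|dz|^2$ is not flat. Write $\omega_\Sigma=d\alpha$ on the open surface $\Sigma$, and put
$$\eta=dt+x_1dx_2-x_2dx_1-2\alpha,\qquad g=g_0+\eta^2 .$$
This K-contact structure is invariant under $\Gamma$ and under the integer lattice of the Heisenberg group with coordinates $(x_1,x_2,t)$.

The quotient is a Riemannian submersion over $\Sigma$ with compact fibers of constant volume. The Dirichlet integral on $\Sigma$ is conformally invariant. So logarithmic cutoffs at the punctures show that the quotient is 2-parabolic. ∎

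**Remark 7.3:** The last example is $\eta$-Einstein but not Einstein. We do not know whether a 2-parabolic K-contact Einstein manifold must be Sasakian. We also make no claim that the exponent $16/3$ or the pinching constant $4$ is optimal.
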